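\documentclass[twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rr}{\Rightarrow}
\newcommand{\vc}{\mathbin{\Box}}
\newcommand{\ev}{\mathit{ev}}
\newcommand{\hopf}{\overline{\mathit{Hopf}}}
\newcommand{\sym}[1]{\operatorname{Sym}(#1)}
\newcommand{\symt}[1]{\operatorname{Sym}_{\Box}(#1)}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Pin}{\operatorname{Pin}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\bbr}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

\title[Transport of structure and the symmetric action]
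{Transport of structure and the symmetric action on secondary homotopy groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Baues and Muro that the symmetric track
group acts on the secondary homotopy groups of a pointed space. The action is
obtained by transport of structure, and its laws are checked on one sphere at a time.
\end{abstract}
\maketitle

\section*{Introduction}

A permutation $\sigma$ of the coordinates of $S^n$ acts on $\pi_nX$ as
multiplication by its sign. On the secondary homotopy group
$$\Pi_{n,*}X=\bigl(\Pi_{n,1}X\stackrel{\partial}{\longrightarrow}\Pi_{n,0}X\bigr)$$
this equation is replaced by a track, which depends on a choice of track from
$\sigma$ to a standard map of degree $\sign\sigma$. The choices form the symmetric
track group $\symt{n}$, the double cover of $\sym{n}$ given by the second
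Stiefel--Whitney class. The main theorem of Baues and Muro in \cite{sym} says that
$\symt{n}$ acts naturally on $\Pi_{n,*}X$ as a sign group, and hence as a crossed
module. In this paper we give a simpler proof, for all $n\geq0$ and for the same
action, see Theorem \ref{main}.

The difficulty is that a self-map $f$ of $S^n$ does not preserve the
comultiplication used to define $\Pi_{n,1}X$. In \cite{sym} one chooses a track
$\gamma$ from $f$ to a standard map and defines $f^*$ by a formula involving
$\gamma$. Three things are then verified separately. Compatibility with the
quadratic structure is a commutator computation, \cite{sym} 4.7. Compatibility with
composition rests on a binomial identity, \cite{sym} 1.16. Independence of $\gamma$
requires Hopf invariants of tracks in a wedge of spheres and a chain of eight
pasting diagrams, \cite{sym} 4.8.

We replace these verifications by two observations. First, $\Pi_{n,*}X$ can be
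viewed as a groupoid, and $f^*$ is obtained by conjugating the functor
``multiplication by $\deg f$'' with a family of isomorphisms. The quadratic
structure is a natural transformation, so it survives conjugation. Second, a track
with given target is determined by its values on generators, \emph{and so is its
source}. An equation between tracks on a single sphere therefore yields at once an
identity for the bracket and an identity between morphisms. One application gives
both the $\omega$-formula and the independence of $\gamma$. A second gives both the
product formula and $(fg)^*=g^*f^*$.

The proof uses only the construction of the functor $\Pi_{n,*}$ and the formal
properties (H1)--(H3) of the Hopf invariant on which that construction is based.
In Section \ref{more} we deduce the crossed module form of the theorem and the
action of the whole fundamental groupoid of $\End_*(S^n)$, which is \cite{sym} 4.1.
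For completeness, Section \ref{pin} identifies the extension $\symt{n}$.

The bracket is the one of \cite{sym}, and Section \ref{pin} is a condensed form of
the argument given there. The operator $r$ below comes from \cite{shg}, Section 7;
we prove what we need about it. The passage from crossed modules to groupoids is
classical \cite{BS}. Secondary homotopy groups are already described in \cite{shg}
as strict versions of the categorical groups of \cite{GMR}, and the relation between
stable quadratic modules and Picard groupoids, including the replacement of a functor
by an isomorphic one, is developed in \cite{MTW}. That homotopies are determined on
generators is also well known, compare \cite{BR} 9.1. Our contribution is the use of
these ideas to remove the three verifications above. Numbered references to
\cite{shg,sym,smash} are to the arXiv versions.

\section{Quadratic pair modules and tracks}

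We recall the algebra needed to state the theorem. Groups are written additively,
with $[x,y]=-x-y+x+y$.

\begin{defn}
A \emph{quadratic pair module} $C$ consists of groups $C_0,C_1$, an abelian group
$C_{ee}$, homomorphisms $P\colon C_{ee}\to C_1$ and $\partial\colon C_1\to C_0$, and
a function $H\colon C_0\to C_{ee}$. The crossed effect $(x|y)=H(x+y)-H(y)-H(x)$ must
be biadditive, and
\begin{gather*}
(\partial Pw|x)=0=(x|\partial Pw),\qquad PH\partial Pw=2Pw,\\
\partial P(x|y)=[x,y],\qquad P(\partial z|\partial z')=[z,z'].
\end{gather*}
A \emph{morphism} is a triple of homomorphisms $f=(f_0,f_1,f_{ee})$ commuting with
$\partial$, $P$ and $H$. A \emph{weak morphism} need only commute with $\partial$,
$P$, $(-|-)$ and $H\partial P$. We often omit the subscripts.
\end{defn}

The image of $P$ is central. Since $H[x,y]=(x|y)-(y|x)$, we have $P(x|y)=-P(y|x)$.
The action $z^y=z+P(\partial z|y)$ makes $\partial$ a crossed module. The
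multiplicative monoid $\Z$ acts on $C$ by the weak morphisms $k^*$ given on $C_0$,
$C_1$, $C_{ee}$ by
$$k^*x=kx+\tbinom k2\partial PHx,\qquad k^*z=kz+\tbinom k2PH\partial z,\qquad
k^*w=k^2w.$$
These formulas show that $k^*$ commutes with every morphism.

\begin{defn}
A \emph{track} $\alpha\colon f\rr g$ between weak endomorphisms of $C$ is a function
$\alpha\colon C_0\to C_1$ such that, for $x,y\in C_0$ and $z\in C_1$,
\begin{enumerate}
\item[(T1)] $\alpha(x+y)=\alpha(x)^{f(y)}+\alpha(y)$,
\item[(T2)] $g(x)=f(x)+\partial\alpha(x)$,
\item[(T3)] $g(z)=f(z)+\alpha(\partial z)$.
\end{enumerate}
\end{defn}

These are the usual homotopies of crossed modules and they compose in the usual way,
compare \cite{smash}, Section 5. The vertical composite of $\alpha\colon f\rr g$ and
$\alpha'\colon g\rr g'$ is $x\mapsto\alpha(x)+\alpha'(x)$, and the inverse of $\alpha$
is $x\mapsto-\alpha(x)$. For a weak endomorphism $h$, composition of functions gives
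tracks $\alpha h\colon fh\rr gh$ and $h\alpha\colon hf\rr hg$.

\begin{lem}\label{rigid}
Suppose that a set $E$ generates $C_0$ and that the crossed effects generate
$C_{ee}$. If two tracks $\alpha\colon f\rr g$ and $\alpha'\colon f'\rr g$ agree on
$E$, then $\alpha=\alpha'$ and $f=f'$.
\end{lem}

\begin{proof}
By (T2), $f_0$ and $f'_0$ agree on $E$. Hence $f_0=f'_0$ and $f_{ee}=f'_{ee}$. By
(T1) the set on which $\alpha$ and $\alpha'$ agree is now a subgroup, so
$\alpha=\alpha'$. Finally $f_1=f'_1$ by (T3).
\end{proof}

\begin{lem}\label{theta}
The function $\theta(x)=P(x|x)$ is a track $g\rr g$ for every weak endomorphism $g$,
and $2\theta=0$.
\end{lem}

\begin{proof}
The equation $P(x|y)=-P(y|x)$ shows that $\theta$ is additive and that $2\theta=0$.
Moreover $\partial\theta(x)=[x,x]=0$, so $\theta(x)^y=\theta(x)$, and
$\theta(\partial z)=[z,z]=0$.
\end{proof}

\section{Secondary homotopy groups as groupoids}

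Let $n\geq2$. Spaces and maps are pointed. A track between maps is a homotopy class
of homotopies relative to the ends. We write $\vc$ for vertical composition,
juxtaposition for horizontal composition, and $1$ for trivial tracks. For a pointed
set $A$, let $\br{A}_{nil}$ and $\Z[A]$ be the free group of nilpotency class $2$
and the free abelian group on $A-\{*\}$.

For a map $u$ between wedges of circles put $\bar u=\Sigma^{n-1}u$. Given
$u,v\colon\vee_AS^1\to\vee_{A'}S^1$, a track $L\colon\bar u\rr\bar v$ has a
\emph{reduced Hopf invariant}
$$\hopf(L)\colon\Z[A]\longrightarrow\hat\otimes^2\Z[A']
=\Z[A']\otimes\Z[A']/(a\otimes b+b\otimes a).$$
This homomorphism is computed on each sphere of the source separately. One calls $L$
a \emph{nil-track} if it vanishes. We use the following properties, see \cite{shg}
3.5 and 3.6.
\begin{enumerate}
\item[(H1)] A nil-track $\bar u\rr\bar v$ exists if and only if $u$ and $v$ induce
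the same homomorphism $\br{A}_{nil}\to\br{A'}_{nil}$. A track $u\rr v$ suspends to a
nil-track.
\item[(H2)] $\hopf(L'\vc L)=\hopf(L')+\hopf(L)$. If $w$ is a map between wedges of
circles, inducing $w_*$ on $H_1$, then $\hopf(L\bar w)=\hopf(L)w_*$ and
$\hopf(\bar wL)=(\hat\otimes^2w_*)\hopf(L)$.
\item[(H3)] For $u\colon S^1\to S^1$, the invariant maps the group of self-tracks of
$\bar u$ onto $\hat\otimes^2\Z=\Z/2$, bijectively if $n\geq3$.
\end{enumerate}

Fix maps $\mu,\varepsilon,\beta\colon S^1\to S^1\vee S^1$ representing $a+b$, $-a+b$
and $[a,b]$, and a track $B\colon\bar\beta\rr0$ with $\hopf(B)=-a\otimes b$. Maps and
tracks defined on $S^1$ or $S^n$ are added by means of $\mu$ or $\bar\mu$.

Let $X$ be a space and $E=\Omega^nX$ the pointed set of maps $S^n\to X$. A
\emph{word} is a map $u\colon S^1\to\vee_ES^1$. It has a class
$\{u\}\in\br{E}_{nil}$ and a value $u_\ev=\ev\,\bar u\colon S^n\to X$, where
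$\ev\colon\vee_ES^n\to X$ is evaluation. The inclusion $i_e$ of the circle indexed by
$e$ has class $e$ and value $e$; here $i_*=0$.

\begin{defn}[\cite{shg}, Section 4; \cite{sym} 2.5]
The \emph{additive secondary homotopy group} is the quadratic pair module
$C=\Pi_{n,*}X$ with
$$C_0=\br{E}_{nil},\qquad C_{ee}=\Z[E]\otimes\Z[E],\qquad H|_E=0,\qquad
(x|y)=y\otimes x.$$
The group $C_1$ consists of classes $[u;F]$, where $u$ is a word and
$F\colon u_\ev\rr0$, subject to $[u;F]=[u';F\vc\ev N]$ for nil-tracks
$N\colon\bar u'\rr\bar u$. One sets $\partial[u;F]=\{u\}$ and, if $\{u\}=x$ and
$\{v\}=y$,
$$P(x|y)=[(u,v)\beta;\,(u_\ev,v_\ev)B].$$
A map $X\to Y$ acts by relabelling circles and composing with tracks.
\end{defn}

For $n=0,1$ we shall only need that $\Pi_{n,*}$ is a functor to quadratic pair
modules.

We now allow tracks with arbitrary target. For $x,y\in C_0$ an \emph{arrow} $x\to y$
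is a class $[u;F;v]$, where $\{u\}=x$, $\{v\}=y$ and $F\colon u_\ev\rr v_\ev$,
subject to
$$[u;F;v]=[u';\,\ev M\vc F\vc\ev N;\,v']$$
for nil-tracks $N\colon\bar u'\rr\bar u$ and $M\colon\bar v\rr\bar v'$. By (H1) the
words representing $x$ and $y$ can be prescribed.

\begin{lem}\label{groupoid}
Vertical composition and addition make the arrows into a group object in groupoids.
The group of arrows with target $0$ is $C_1$, with source map $\partial$. The arrow
$P(x|y)\colon[x,y]\to0$ is natural: for arrows $F\colon x\to x'$ and
$G\colon y\to y'$,
\begin{equation}\label{nat}
P(x'|y')\vc[F,G]=P(x|y).
\end{equation}
\end{lem}

\begin{proof}
Sums of nil-tracks are nil by (H2), so addition of arrows is well defined. By (H1),
substituting tracks into homotopic maps $S^1\to S^1\vee\dots\vee S^1$ gives equal
arrows. Hence the arrows form a group, in which $(F,G)\bar\varepsilon$ and
$(F,G)\bar\beta$ represent $-F+G$ and $[F,G]$.

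Next, a nil self-track can be moved across any $F\colon u_\ev\rr v_\ev$. To see this,
identify $u+0$ with $u$ and $v+0$ with $v$ by the unit track of $\mu$. Translations in
a loop space are homotopy equivalences, so a nil-track $M\colon\bar v\rr\bar v$ has
the form $1_{\bar v}+m$ with $m\colon0\rr0$. By (H2), $m$ and $N=1_{\bar u}+m$ are
nil, and
$$\ev M\vc F=F+\ev\,m=F\vc\ev N.$$
Therefore composition of arrows is well defined, and for $v=0$ the relation between
arrows is the one defining $C_1$. Addition commutes with composition because it does
so on tracks.

Equation (\ref{nat}) is the interchange law for the tracks $(F,G)$ and $B$, since the
composite of $(F,G)$ with the zero map is trivial.
\end{proof}

For an arrow $F\colon x\to y$ put
$$r(F)=-F+1_y\in C_1.$$
Then $y=x+\partial r(F)$, and $r(z)=-z$ for $z\in C_1$. If $G$ has source $y$, then
$G\vc F=(G-1_y+1_y)\vc(1_y-1_y+F)=G-1_y+F$, and so
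\begin{equation}\label{rcomp}
r(G\vc F)=r(F)+r(G).
\end{equation}
In terms of representatives, with $N\colon(1,1)\bar\varepsilon\rr0$ a nil-track,
\begin{equation}\label{rrep}
r[u;F;v]=[(u,v)\varepsilon;\,v_\ev N\vc(F,1)\bar\varepsilon].
\end{equation}

The next lemma is the transport of structure.

\begin{lem}\label{transport}
Let $g$ be a weak endomorphism of $C=\Pi_{n,*}X$, let $f_0\colon C_0\to C_0$ be
induced by a pointed map $E\to E$, and let $a(x)\colon f_0x\to gx$ be arrows depending
additively on $x\in C_0$. Then
$$f_1(z)=g(z)\vc a(\partial z),\qquad f_{ee}(x|y)=(f_0x|f_0y)$$
complete $f_0$ to a morphism $f\colon C\to C$, and $x\mapsto r(a(x))$ is a track
$f\rr g$.
\end{lem}

\begin{proof}
By Lemma \ref{groupoid}, $f_1$ is a homomorphism with $\partial f_1=f_0\partial$. The
functions $Hf_0$ and $f_{ee}H$ vanish on $E$ and have the same crossed effect, so they
are equal. By (\ref{nat}),
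$$f_1P(x|y)=P(gx|gy)\vc[a(x),a(y)]=P(f_0x|f_0y).$$
Thus $f$ is a morphism. Condition (T2) is clear, and (T3) follows on applying
(\ref{rcomp}) to the definition of $f_1$. For (T1), take arrows $F$ and
$G\colon y\to y'$ and put $c=r(F)$. Since $c$ has target $0$, (\ref{nat}) gives
$[c,G]=P(\partial c|y)$. Hence
$$r(F+G)=-G+c+G+r(G)=c^y+r(G).$$
For $F$ and $G$ in the image of $a$ this is (T1).
\end{proof}

Let $p_k\colon S^1\to S^1$ be the $k$th power map and $\nu_k=\bar p_k$, so that
$\nu_k\nu_l=\nu_{kl}$. The only Hopf invariant we have to compare with $P$ lies in
$\Z/2$.

\begin{lem}\label{sphere}
For $e\in E$ and $\lambda\colon\nu_k\rr\nu_k$ we have
$r[i_ep_k;e\lambda;i_ep_k]=\hopf(\lambda)\theta(e)$.
\end{lem}

\begin{proof}
Consider elements $[i_ew;eL]$ with $w\colon S^1\to S^1$ and $L\colon\bar w\rr0$. Such
an element depends only on $\hopf(L)\in\Z/2$, because two tracks $L$ with the same
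invariant differ by a nil-track. The elements $0$, $P(e|e)$ and
$r[i_ep_k;e\lambda;i_ep_k]$ have this form, the last by (\ref{rrep}). By (H2) their
invariants are $0$, $1$ and $\hopf(\lambda)$.
\end{proof}

\section{The action of self-maps of the sphere}

We keep $n\geq2$ and $C=\Pi_{n,*}X$. Let $f$ belong to the monoid $\End_*(S^n)$ of
self-maps of $S^n$, and let $\gamma\colon f\rr\nu_k$ be a track, so that $k=\deg f$.
Let $f^\sharp$ and $k^\sharp$ be the self-maps of $\vee_ES^1$ with components $i_{ef}$
and $i_ep_k$. On $C_0$ they induce the homomorphisms $f_0\colon e\mapsto ef$ and $k^*$.
For $x=\{u\}$ define
$$a_\gamma(x)=[f^\sharp u;\ \ev(\vee_E\gamma)\bar u;\ k^\sharp u]\colon
f_0x\longrightarrow k^*x.$$
This arrow is independent of $u$, by (H1), (H2) and the interchange law for
$\ev(\vee_E\gamma)$ and a nil-track $\bar u\rr\bar u'$. It is additive in $x$ by the
definition of sums. On a generator it is simply
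\begin{equation}\label{gen}
a_\gamma(e)=[i_{ef};\,e\gamma;\,i_ep_k].
\end{equation}
The \emph{bracket} is
\begin{equation}\label{bracket}
\br{x,\gamma}=r(a_\gamma(x))\in C_1.
\end{equation}
Written out by (\ref{rrep}), this is the definition in \cite{sym} (4.4), (4.5).

\begin{thm}\label{self}
The monoid $\End_*(S^n)$ acts on the right of $C$ by morphisms $f^*$ with $f^*e=ef$
for $e\in E$. For $\gamma\colon f\rr\nu_k$, $\gamma'\colon g\rr\nu_l$ and
$\lambda\colon\nu_k\rr\nu_k$ the following hold.
\begin{enumerate}
\item $\br{-,\gamma}$ is a track $f^*\rr k^*$, and $\br{-,1}=0$ for the trivial track
of the identity map.
\item $\br{x,\lambda\vc\gamma}=\br{x,\gamma}+\hopf(\lambda)\theta(x)$.
\item $\br{x,\gamma\gamma'}=\br{f^*x,\gamma'}+\br{l^*x,\gamma}$.
\end{enumerate}
The action and the bracket are natural in $X$.
\end{thm}

\begin{proof}
Lemma \ref{transport}, applied to $k^*$ and $a_\gamma$, gives a morphism $f^\gamma$
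and shows that $\br{-,\gamma}$ is a track $f^\gamma\rr k^*$.

The left side of (2) is a track $f^{\lambda\vc\gamma}\rr k^*$. By Lemma \ref{theta}
the right side is a track $f^\gamma\rr k^*$. They agree on $E$ by (\ref{gen}),
(\ref{rcomp}) and Lemma \ref{sphere}. Lemma \ref{rigid} now gives both (2) and
$f^{\lambda\vc\gamma}=f^\gamma$. Every $f$ admits a track $\gamma$, and any two differ
by some $\lambda$. So $f^*=f^\gamma$ depends only on $f$. For the trivial track of the
identity map the arrows $a_\gamma(x)$ are identities. Hence its bracket is zero and
the identity map acts as the identity. This proves (1).

The left side of (3) is a track $(fg)^*\rr(kl)^*$. The morphism $f^*$ commutes with
$l^*$, so the right side is the composite track
$$g^*f^*\ \Longrightarrow\ l^*f^*=f^*l^*\ \Longrightarrow\ k^*l^*=(kl)^*.$$
The two sides agree at $e\in E$ by (\ref{rcomp}), because
$$e\gamma\gamma'=(e\gamma\nu_l)\vc(ef\gamma').$$
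Here $ef\gamma'$ represents $a_{\gamma'}(f^*e)$, and $e\gamma\nu_l$ represents
$a_\gamma(l^*e)$, computed with the word $i_ep_l$. Lemma \ref{rigid} now gives both
(3) and $(fg)^*=g^*f^*$.

A map $\varphi\colon X\to Y$ induces a homomorphism on arrows which commutes with $r$
and sends $a_\gamma(e)$ to $a_\gamma(\varphi e)$. Hence the bracket is natural.
Naturality of $f^*$ is clear on $C_0$ and $C_{ee}$, and on $C_1$ it follows from
$f^*z=k^*z-\br{\partial z,\gamma}$.
\end{proof}

\section{The action of the symmetric track group}

\begin{defn}[\cite{sym} 3.5]
A \emph{sign group} is a central extension of multiplicative groups
$\{1,\omega\}\hookrightarrow G_\Box\stackrel{\delta}{\twoheadrightarrow}G$, with
$\omega$ of order $2$, together with a homomorphism $\sign\colon G\to\{\pm1\}$. We
write $\sign t=\sign\delta(t)$. A \emph{right action} on a quadratic pair module $C$
is a right action of $G$ by morphisms and a bracket $C_0\times G_\Box\to C_1$ such
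that
\begin{enumerate}
\item[(S1)] $\br{-,t}$ is a track $\delta(t)^*\rr(\sign t)^*$,
\item[(S2)] $\br{x,st}=\br{\delta(s)^*x,t}+\br{(\sign t)^*x,s}$,
\item[(S3)] $\br{x,\omega}=P(x|x)$ (the \emph{$\omega$-formula}).
\end{enumerate}
\end{defn}

For $n\geq2$, regard $\sym{n}$ as a submonoid of $\End_*(S^n)$ by permuting the
factors of $S^1\wedge\dots\wedge S^1$. The \emph{symmetric track group} $\symt{n}$
consists of the tracks $t\colon\sigma\rr\nu_{\sign\sigma}$ with $\sigma\in\sym{n}$,
where $t$ is identified with $\lambda\vc t$ for every nil self-track $\lambda$. By
(H3) nothing is identified unless $n=2$. The product is horizontal composition, which
is well defined by (H2), and $\delta(t)=\sigma$.

Let $\omega$ be the class of a self-track of the identity with $\hopf(\omega)=1$. By
(H2) and (H3), $\omega^2=1$ and the fibre of $\delta$ through $t$ has exactly the two
elements $t$ and $t\omega=\omega t$. If $s$ lies over $\delta(t)^{-1}$, then $st$ and
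$ts$ lie in $\{1,\omega\}$, so $t$ is invertible. Thus $\symt{n}$ is a sign group. For
$n=0,1$ one sets $\symt{n}=\{1,\omega\}$, over the trivial group.

\begin{thm}[Baues--Muro, \cite{sym} 5.4]\label{main}
For every $n\geq0$ the sign group $\symt{n}$ acts on the right of $\Pi_{n,*}X$,
naturally in the pointed space $X$. For $n\geq2$ permutations act on the generators
$e\colon S^n\to X$ by precomposition, and the bracket is (\ref{bracket}).
\end{thm}

\begin{proof}
For $n\geq2$ restrict the action of Theorem \ref{self} to $\sym{n}$. By part (2) of
that theorem the bracket is well defined on $\symt{n}$. Conditions (S1) and (S2) are
parts (1) and (3), and (S3) is part (2) with $\gamma=1$. For $n=0,1$ put $\br{x,1}=0$
and $\br{x,\omega}=\theta(x)$, and use Lemma \ref{theta}.
\end{proof}

\section{Actions of crossed modules and monoid-groupoids}\label{more}

We now derive the other two forms in which the action appears in \cite{sym}. We need
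two identities for a track $\alpha\colon f\rr g$ between weak endomorphisms. For
$x\in C_0$, $c\in C_1$ and $l\in\Z$,
\begin{align}
f(c)+\alpha(x+\partial c)&=\alpha(x)+g(c),\label{square}\\
\alpha(lx)&=l^*\alpha(x)+\tbinom l2P(Hfx-Hgx).\label{power}
\end{align}
The first follows from (T1), (T3) and $z^{\partial z'}=-z'+z+z'$. The second is a
variant of \cite{sym} 1.16. To prove it, note that (T1) gives
$\alpha(lx)=l\alpha(x)+\binom l2P(\partial\alpha(x)|fx)$ by induction on $l$ in both
directions, while $PH$ applied to (T2) gives
$P(\partial\alpha(x)|fx)=PH\partial\alpha(x)+P(Hfx-Hgx)$.

Consider the homomorphism
$$d=(\sign,\delta)\colon\symt{n}\longrightarrow\{\pm1\}\times\sym{n}.$$
Its kernel is central, and its target is the direct product of its image and the
subgroup generated by $j=(-1,1)$. It becomes a crossed module under the commuting
actions
\begin{equation}\label{conj}
t^{d(s)}=s^{-1}ts,\qquad t^j=t\omega^{b(t)},\qquad
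b(t)=\tbinom{\sign t}{2}\in\{0,1\}.
\end{equation}

\begin{rem}
By (\ref{conj}), the action of $(\kappa,\sigma)$ is twisted by $\omega^{b(t)}$ exactly
when $\kappa\sign\sigma=-1$. The formula in the April 2006 version of \cite{sym} 3.6
has $\kappa$ in place of $\kappa\sign\sigma$. The factor $\sign\sigma$ is needed for
the crossed module axiom $t^{d(s)}=s^{-1}ts$.
\end{rem}

\begin{cor}
The crossed module $d$ acts naturally on $\Pi_{n,*}X$ in the sense of \cite{sym} 3.4.
That is, the weak morphisms $(\kappa,\sigma)^*=\kappa^*\sigma^*$ form a right action
of $\{\pm1\}\times\sym{n}$, and $\bbr{x,t}=\br{(\sign t)^*x,t}$ defines tracks
$d(t)^*\rr1$ with
\begin{enumerate}
\item $\bbr{x,st}=\bbr{d(s)^*x,t}+\bbr{x,s}=d(t)^*\bbr{x,s}+\bbr{x,t}$,
\item $\bbr{g^*x,t^g}=g^*\bbr{x,t}$ for $g\in\{\pm1\}\times\sym{n}$.
\end{enumerate}
\end{cor}

\begin{proof}
Since $\kappa^*$ and $\sigma^*$ commute, everything except (2) follows from (S1), (S2)
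and (\ref{square}). It suffices to prove (2) for $g=d(s)$ and $g=j$. For $g=d(s)$,
expand $\bbr{x,s\,t^g}=\bbr{x,ts}$ by the first formula of (1) on the left and the
second on the right, and cancel $\bbr{x,s}$. For $g=j$ put $y=(\sign t)^*x$. The claim
becomes
$$\br{(-1)^*y,t}+b(t)\theta(y)=(-1)^*\br{y,t}.$$
For $n\leq1$ this follows from $\theta((-1)^*y)=\theta(y)=(-1)^*\theta(y)$. For
$n\geq2$ both sides are tracks with target $(-\sign t)^*$. They agree on $E$ by
(\ref{power}) with $l=-1$, because $H(e)=0$ and $H(-e)=(e|e)$. Lemma \ref{rigid}
applies.
\end{proof}

\begin{cor}
For $n\geq2$ the fundamental groupoid of $\End_*(S^n)$ acts naturally on the right of
$\Pi_{n,*}X$ as a monoid-groupoid. That is, tracks $K\colon f\rr g$ between self-maps
of $S^n$ induce tracks $K^*\colon f^*\rr g^*$, compatibly with vertical composition,
and $(hK)^*=K^*h^*$ and $(Kh)^*=h^*K^*$ for every self-map $h$.
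\end{cor}

\begin{proof}
Choose $\gamma\colon g\rr\nu_k$ and put $K^*(x)=\br{x,\gamma\vc K}-\br{x,\gamma}$.
This is a track $f^*\rr g^*$, natural in $X$, and by (\ref{rcomp})
$$K^*(e)=r[i_{ef};eK;i_{eg}].$$
By Lemma \ref{rigid} it is therefore independent of $\gamma$ and compatible with
vertical composition, and $(hK)^*=K^*h^*$. Now choose $\gamma'\colon h\rr\nu_l$. Since
$(\gamma\gamma')\vc(Kh)=(\gamma\vc K)\gamma'$, Theorem \ref{self} (3) gives
$$(Kh)^*(e)=\br{ef,\gamma'}+K^*(le)-\br{eg,\gamma'}.$$
Here $K^*(le)=l^*K^*(e)$ by (\ref{power}). So the right side is $h^*K^*(e)$, by
(\ref{square}) for the track $\br{-,\gamma'}$ with $x=ef$ and $c=K^*(e)$. Lemma
\ref{rigid} finishes the proof.
\end{proof}

\section{The symmetric track group as an extension}\label{pin}

Let $n\geq2$. The double cover $\Pin_+(n)\to O(n)$ restricts to the connected double
cover of $SO(n)$, and the lifts of a reflection have order $2$. It is classified by
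the second Stiefel--Whitney class $w_2$, see \cite{KT}. Let $O(n)$ act on
$S^n=\mathbb R^n\cup\{\infty\}$, so that $\sym{n}$ acts by permutation matrices and
$\nu_{-1}$ is the reflection in the last coordinate. The induced homomorphism
$J\colon\pi_1O(n)\to\pi_1(\End_*(S^n),1)$ is an isomorphism of cyclic groups \cite{W}.

\begin{prop}[\cite{sym}, Section 6]
The extension $\symt{n}\to\sym{n}$ is the pull-back of $\Pin_+(n)\to O(n)$. In
particular it is classified by the restriction of $w_2$.
\end{prop}

\begin{proof}
Let $\rho$ be a lift of $\nu_{-1}$. The subgroup $\{1,\rho\}$ meets each component of
$\Pin_+(n)$ once. Given $q\in\Pin_+(n)$ over $\sigma\in\sym{n}$, a path from $q$ to
this subgroup projects to a track $\sigma\rr\nu_{\sign\sigma}$. Another path changes
the track by a self-track of the form $\lambda\vc\lambda$, which is nil. So we obtain
a map over $\sym{n}$ from the pull-back to $\symt{n}$. It is a homomorphism because
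pointwise products of paths project to horizontal composites. For the non-trivial $q$
over the identity, the path projects to an odd multiple of a generator of $\pi_1O(n)$.
This gives $\omega$, by (H3) and the isomorphism $J$. The homomorphism is thus
bijective on kernels, and hence an isomorphism of extensions.
\end{proof}

\end{document}
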